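\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[left=31mm,right=31mm,top=30mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AW}{\mathcal{AW}}
\newcommand{\W}{\mathcal W}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}{\mathrm{ip}}
\newcommand{\eps}{\varepsilon}
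\newcommand{\tow}[1]{\exp^{(#1)}}

\title[A sharp Skorokhod representation]{A sharp Skorokhod representation theorem for the adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two stochastic processes can be realized on one stochastic basis so that their $L^p$-distance is their adapted Wasserstein distance. For larger families this fails, and the known simultaneous representation of all processes is merely continuous. We determine how good such a representation can be. For $[0,1]^d$-valued processes with $N\ge3$ periods, we construct one that keeps two processes $\eps$-close once their adapted distance is below the reciprocal of a tower of $N-2$ exponentials of $C\eps^{-d}$. No representation does better, up to the value of $C$, and the constants do not depend on $N$. For two periods we find the critical H\"older exponent for all $p$ and $d$. The tower bound extends to arbitrary maps into $L^1$ or into a Banach space of nontrivial type. In particular, the space of these processes has a bi-H\"older embedding into Hilbert space if and only if $N\le2$.
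\end{abstract}

\maketitle

\section{Introduction}

The adapted Wasserstein distance $\AW_p$ compares stochastic processes together with their flow of information. Beiglb\"ock, Pfl\"ugl and Schrott \cite{BPS} showed that it is the smallest $L^p$-distance between equivalent copies of two processes on a common stochastic basis. They also proved a Skorokhod representation theorem: copies of \emph{all} processes with $N$ periods can be chosen on the basis $[0,1]^N$ so that adapted convergence becomes convergence of random variables. This identifies the topology of the space of processes with that of a subset of $L^p$. As they point out, it cannot identify the metrics, since the space is curved.

How much of the metric can be preserved? The answer decides whether estimates for the adapted Wasserstein distance can be obtained from one fixed family of random variables. More generally, it decides how faithfully this distance can be replaced by a norm. The goal of this article is to answer the question with matching upper and lower bounds.

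\subsection{Simultaneous representations}
Fix $d\ge1$ and $p\in[1,\infty)$, and put $S=[0,1]^d$. We write $\FP^N$ for the space of $S$-valued filtered processes with $N$ periods, modulo Hoover--Keisler equivalence; see Section~\ref{sec:FP}. For a process $X$ we put $\|X\|_p^p=\E\sum_{t\le N}|X_t|_p^p$.

\begin{definition}
A \emph{simultaneous representation} of a subset of $\FP^N$ consists of one stochastic basis and, for every element $\X$ of the subset, an adapted process $\overline X$ on this basis which is equivalent to $\X$. Its \emph{modulus} is
\[
\omega(\delta)=\sup\{\|\overline X-\overline Y\|_p:\ \AW_p(\X,\Y)\le\delta\}.
\]
\end{definition}

One always has $\AW_p(\X,\Y)\le\|\overline X-\overline Y\|_p$, so $\omega$ measures the entire loss. For $N=d=1$ the quantile transform gives $\omega(\delta)\le\delta$. Let $\tow{j}$ be the $j$-fold iterate of the exponential function and $\log^{(j)}$ its inverse. Our main result is the following.

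\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $d$ and $p$, such that for every $N\ge3$:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\FP^N$ has a simultaneous representation on $[0,1]^N$, with Lebesgue measure and the coordinate filtration, such that
\[
\omega\Big(1\big/\tow{N-2}(C\eps^{-d})\Big)\le\eps\qquad\text{for all }\eps\in(0,1].
\]
\item Every simultaneous representation of $\FP^N$, on any stochastic basis, satisfies
\[
\omega\Big(1\big/\tow{N-2}(c\,\eps^{-d})\Big)\ge\eps\qquad\text{for all }\eps\in(0,c].
\]
\end{enumerate}
\end{theorem}

The optimal modulus is therefore of order
\[
\big(\log^{(N-2)}(1/\delta)\big)^{-1/d},
\]
and a single representation achieves it at all scales. Every additional period costs exactly one logarithm. The lower bound persists if only finite-state Markov chains with their natural filtrations have to be represented (Remark~\ref{rem:markov}).

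Two periods behave differently.

\begin{theorem}\label{thm:two}
Let $q=\min\{p,2\}$ and
\[
\theta=\min\Big\{\frac1p,\ \frac{q}{q+d}\Big\}.
\]
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $\gamma\in(0,\theta)$, the space $\FP^2$ has a simultaneous representation on $[0,1]^2$ with $\omega(\delta)\le C_\gamma\delta^\gamma$. If $p<1+d/q$, this also holds for $\gamma=\theta$.
\item Every simultaneous representation of $\FP^2$ satisfies $\omega(\delta)\ge c\,\delta^\theta$ for $\delta\in(0,1]$.
\end{enumerate}
\end{theorem}

For instance, the optimal modulus is of order $\delta^{1/(d+1)}$ for $p=1$, and of order $\delta^{2/(d+2)}$ for $p=2$ and $d\ge3$. We do not decide whether the exponent $\theta$ itself is attained when $p\ge1+d/q$. Both theorems concern $L^p$-distances; we do not claim that our representations also give almost sure convergence.

\subsection{Replacing the adapted Wasserstein distance by a norm}
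One may give up the requirement that a process be mapped to a copy of itself and allow arbitrary features, as kernel methods do. This does not remove the tower. For a map $F$ from $\FP^N$ to a Banach space, let
\[
\omega_F(\delta)=\sup\{\|F(\X)-F(\Y)\|:\ \AW_p(\X,\Y)\le\delta\}.
\]

\begin{theorem}\label{thm:embed}
Let $E$ be an $L^1$-space or a Banach space of nontrivial type. There are $c,C>0$, depending only on $d$, $p$ and $E$, with the following property. For all $N\ge3$, $F:\FP^N\to E$ and $\eps\in(0,c]$ there are $\X,\Y\in\FP^N$ with
\[
\AW_p(\X,\Y)\ge\eps\qquad\text{and}\qquad\|F(\X)-F(\Y)\|\le C\,\omega_F\Big(1\big/\tow{N-2}(c\,\eps^{-d})\Big).
\]
\end{theorem}

This covers Hilbert spaces and all $L^s$ with $1\le s<\infty$. For $E=L^p$ it is sharp by Theorem~\ref{thm:main}(a). We call $F$ \emph{bi-H\"older} if it is injective and both $F$ and its inverse are H\"older continuous.

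\begin{corollary}\label{cor:holder}
$(\FP^N,\AW_p)$ has a bi-H\"older embedding into Hilbert space if and only if $N\le2$.
\end{corollary}

We point out two consequences for $N\ge3$.
\begin{itemize}
\item No maximum mean discrepancy is H\"older equivalent to $\AW_p$ on $\FP^N$. This includes those built from higher rank signatures or iterated kernel embeddings \cite{BLO,Sal}, which are designed to detect the filtration.
\item Fix a reference process and realize every other process on its basis at optimal distance, as in \cite[Remark 7.7]{BPS}. This is a simultaneous representation. Hence optimal adapted transport maps are not H\"older continuous in the target, whatever the reference process. For classical transport with a uniform source on the cube, they are \cite{DM}.
\end{itemize}

\subsection{Organization of the paper}
Section~2 discusses related work and recalls the facts on filtered processes that we use. In Section~3 we show that randomized roundings of the information available at time $1$ yield a simultaneous representation. The roundings are arranged in a tree, and the transfer principle of \cite{BPS} realizes this tree without loss. Section~4 constructs the roundings and proves the upper bounds. Section~5 proves the lower bounds by placing quotients of high-dimensional cubes and tori inside $\FP^N$. Section~6 treats general embeddings and finite families.

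\section{Background}

\subsection{Remarks on related literature}
Simultaneous Skorokhod representations of probability measures go back to Blackwell and Dubins \cite{BD}. For the adapted weak topology, Hoover \cite{Ho} represents convergent sequences. Beiglb\"ock, Pammer and Posch \cite{BPP} represent processes with natural filtrations by quantile processes, and \cite{BPS} treats all filtered processes. These results are qualitative. The formula for $\AW_p$ on a common basis is also the starting point of recent geometric work such as \cite{ABGHP}.

For one period there is a large quantitative literature. Simultaneous couplings with controlled cost were studied by Kleinberg and Tardos \cite{KT}, Charikar \cite{Ch}, Angel and Spinka \cite{AS}, and Li and Anantharam \cite{LA}. For moduli of continuity of linearized optimal transport, see Delalande and M\'erigot \cite{DM} and Letrouit and M\'erigot \cite{LM}. Obstructions to embedding Wasserstein spaces were found by Bourgain \cite{Bo}, Khot and Naor \cite{KN}, and Andoni, Naor and Neiman \cite{ANN}. We are not aware of earlier sharp bounds for more than one period.

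Our proofs use several ideas from this literature. Lemma~\ref{lem:clocks} iterates the coupling of \cite{KT,AS}, and passing through trees is a standard device \cite{Ch,FRT}. The rounding of $\ell_p^n$ in Lemma~\ref{lem:twoperiod} is a variant of the partitions in \cite{CCGGP}, and it is combined with a dyadic transport bound in the style of \cite{DSS}. The quotients in Lemma~\ref{lem:KN} are those of Khot and Naor \cite{KN}, in a form suited to our purpose. For spaces of nontrivial type we rely on a theorem of Mendel and Naor \cite{MN}.

\subsection{Notation}
Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $d$ and $p$ and may change from line to line. In particular they do not depend on $N$. We write $\Pc(K)$ for the probability measures on a compact metric space $K$, and $\W_p$ for the Wasserstein distance. Total variation $\TV$ is normalized to take values in $[0,1]$.

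By induction, for $j\ge1$ and $x\ge4$,
\begin{equation}\label{eq:tower}
\tow{j}(2x)\ge\tow{j}(x)^2,\qquad \tow{j}(x)\ge\max\{e^x,\,8^jx\}.
\end{equation}
Consequently, fixed powers, constant factors, and factors polynomial in $j$ and $x$ can be absorbed into $\tow{j}(x)$ by multiplying $x$ by a constant that is independent of $j$.

\subsection{The space of filtered processes}\label{sec:FP}
A filtered process $\X$ is a stochastic basis $(\Omega,\mathcal F,\P,(\mathcal F_t)_{t=1}^N)$ together with an adapted $S$-valued process $X$. A coupling of two bases is bicausal if the martingales of either filtration remain martingales in the joint filtration. The distance $\AW_p(\X,\Y)$ is the infimum of $\|X-Y\|_p$ over bicausal couplings. It vanishes if and only if $\X$ and $\Y$ are equivalent in the sense of Hoover and Keisler \cite{BBP}, a relation which does not depend on $p$. If $X$ and $Y$ live on the same basis, the diagonal coupling is bicausal, so
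\begin{equation}\label{eq:diag}
\AW_p(\X,\Y)\le\|X-Y\|_p.
\end{equation}

Define compact metric spaces by $K_0=(S,|\cdot|_p)$ and
\[
K_j=S\times\Pc(K_{j-1}),\qquad \dist\big((x,\mu),(x',\mu')\big)^p=|x-x'|_p^p+\W_p^p(\mu,\mu').
\]
The diameter of $K_j$ is at most $(d(j+1))^{1/p}$. The information process of $\X$ is given by $\ip_N=X_N$ and $\ip_t=(X_t,\mathrm{Law}(\ip_{t+1}\mid\mathcal F_t))\in K_{N-t}$. Bartl, Beiglb\"ock and Pammer \cite{BBP} proved that
\begin{equation}\label{eq:iso}
\X\mapsto\mathrm{Law}(\ip_1)\quad\text{is an isometry from }(\FP^N,\AW_p)\text{ onto }(\Pc(K_{N-1}),\W_p).
\end{equation}
We identify these two spaces. In particular, $K_{N-1}=S\times\FP^{N-1}$ for $N\ge2$.

Let $\Omega_N=([0,1]^{\N})^N$ carry the product Lebesgue measure and the filtration generated by the coordinates $u_t=(u_t^1,u_t^2,\dots)$. This basis is isomorphic to $[0,1]^N$, one period at a time. A process on $\Omega_N$ has \emph{depth} $k$ if it depends only on the variables $u_t^i$ with $i\le k$. We use the transfer principle in the following form.

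\begin{lemma}\label{lem:transfer}
Let $Y$ be an adapted process of depth $k\ge0$ on $\Omega_N$, let $\Y$ be its class, and let $\Y'\in\FP^N$. Then there is an adapted process $Y'$ of depth $k+1$ and of class $\Y'$ such that $\|Y-Y'\|_p=\AW_p(\Y,\Y')$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.1]{BPS}, if a process lives on a standard Borel basis and admits independent randomization, then every other process has an equivalent copy on that basis at $L^p$-distance exactly $\AW_p$. Apply this on the basis generated by the $u_t^i$ with $i\le k+1$. In the terminology of \cite[Definition 4.1]{BPS}, the process $(u_t^{k+1})_t$ is an independent randomization for the self-aware lift $(Y_t,u_t^1,\dots,u_t^k)_t$. Adjoining or removing unused independent coordinates does not change the class of a process \cite[Theorem 4.4]{BPS}.
\end{proof}

\section{Roundings and simultaneous representations}

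The aim of this section is to reduce the construction of representations to a metric property of $K_{N-1}$. We begin with a simultaneous coupling of laws of sequences. For such a law $\alpha$, let $\alpha_{1:k}$ be the law of the first $k$ terms.

\begin{lemma}\label{lem:clocks}
Let $\Lambda_1,\Lambda_2,\dots$ be finite sets. On $[0,1]^\N$ one can define, for every probability $\alpha$ on $\prod_k\Lambda_k$, a random sequence $\ell^\alpha$ with law $\alpha$ such that for all $\alpha,\beta$ and $k$,
\[
\P(\ell^\alpha\text{ and }\ell^\beta\text{ first differ at index }k)\le4\,\TV(\alpha_{1:k},\beta_{1:k}).
\]
\end{lemma}

\begin{proof}
Take independent standard exponential variables $e_{k,\ell}$, $\ell\in\Lambda_k$. If the first $k-1$ terms of $\ell^\alpha$ form the word $w$, let the next term minimize $e_{k,\ell}/\alpha(\ell\mid w)$. Then $\ell^\alpha$ has law $\alpha$.

Suppose that both sequences begin with $w$. Write $a=\alpha(\cdot\mid w)$, $b=\beta(\cdot\mid w)$ and $\tau_w=\TV(a,b)$. If $a(\ell)b(\ell)>0$, both sequences continue with $\ell$ with probability
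\[
\Big(\sum_{\ell'}\max\Big\{\frac{a(\ell')}{a(\ell)},\frac{b(\ell')}{b(\ell)}\Big\}\Big)^{-1}\ge\frac{\min\{a(\ell),b(\ell)\}}{1+\tau_w}.
\]
So they separate with probability at most $1-\frac{1-\tau_w}{1+\tau_w}\le2\tau_w$. The probability that both begin with $w$ is at most $\min\{\alpha(w),\beta(w)\}$. If, say, $\alpha(w)\le\beta(w)$, then
\[
\alpha(w)\tau_w=\sum_\ell\Big(\frac{\alpha(w)}{\beta(w)}\beta(w\ell)-\alpha(w\ell)\Big)_+\le\sum_\ell|\beta(w\ell)-\alpha(w\ell)|.
\]
Summing over $w$ gives the claim.
\end{proof}

\begin{definition}
An \emph{$(r,L)$-rounding} of a metric space $K$ is a map $Q:K\to\Pc(\Lambda)$, where $\Lambda$ is a finite set of labels, such that
\begin{enumerate}[label=(\roman*)]
\item $\TV(Q(z),Q(z'))\le L\,\dist(z,z')$ for all $z,z'$;
\item $\dist(z,z')\le r$ whenever $Q(z)$ and $Q(z')$ charge a common label.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:rep}
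Let $N\ge2$ and let $K\subseteq K_{N-1}$ be closed. Suppose that $K$ has an $(r_k,L_k)$-rounding for each $k\ge1$, where $r_{k+1}=r_k/2$ and $L_{k+1}\ge2L_k$. Then $\Pc(K)\subseteq\FP^N$ has a simultaneous representation on $\Omega_N$ such that for all $k\ge1$ and $\delta>0$,
\begin{equation}\label{eq:rep}
\omega(\delta)^p\le(6r_k)^p+8\delta\Big(dNL_1+\sum_{j=1}^{k-1}(6r_j)^pL_{j+1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q_k:K\to\Pc(\Lambda_k)$ be the roundings, and discard labels that are never charged. For $\ell\in\Lambda_k$ choose a point $z(\ell)\in K$ at which $Q_k$ charges $\ell$.

\emph{Step 1: Realizing the tree of labels.}
A \emph{realization} of $(x,\Y)\in S\times\FP^{N-1}$ is a process $(x,Y)$, where $Y$ is an adapted process of class $\Y$ on the copy of $\Omega_{N-1}$ with coordinates $u_2,\dots,u_N$. Applying Lemma~\ref{lem:transfer} inductively, we choose for every word $w=(\ell_1,\dots,\ell_k)\in\Lambda_1\times\dots\times\Lambda_k$ a realization $R_w$ of $z(\ell_k)$, of depth $k$, such that
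\begin{equation}\label{eq:edge}
\|R_{w\ell}-R_w\|_p=\dist(z(\ell),z(\ell_k))\qquad\text{for all }\ell\in\Lambda_{k+1}.
\end{equation}
For words of length one we apply the lemma to a constant process. These choices are made once, independently of the process to be represented.

\emph{Step 2: The representation.}
Given $\mu\in\Pc(K)$, draw $z\sim\mu$ and then, conditionally independently, $\ell_k\sim Q_k(z)$ for all $k$. Let $\alpha^\mu$ be the law of $(\ell_k)_k$. Almost surely $\dist(z,z(\ell_k))\le r_k$, and hence
\begin{equation}\label{eq:consec}
\dist(z(\ell_k),z(\ell_{k+1}))\le r_k+r_{k+1}\qquad\alpha^\mu\text{-a.s.}
\end{equation}
Let $\ell^\mu=\ell^\mu(u_1)$ be the sequence which Lemma~\ref{lem:clocks} assigns to $\alpha^\mu$, and put
\[
X^{\mu,k}(u)=R_{\ell^\mu_{1:k}(u_1)}(u_2,\dots,u_N).
\]
This is an adapted process on $\Omega_N$. By \eqref{eq:edge} and \eqref{eq:consec}, it converges almost surely and in $L^p$ to an adapted process $X^\mu$. Moreover, for almost every $u_1$,
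\begin{equation}\label{eq:tail}
\|X^\mu(u_1,\cdot)-X^{\mu,k}(u_1,\cdot)\|_p\le\sum_{j\ge k}(r_j+r_{j+1})=3r_k.
\end{equation}

Conditionally on $u_1$, the process $X^{\mu,k}$ is a fixed realization of $z(\ell_k^\mu)$. Its information process at time $1$ is therefore $z(\ell^\mu_k)$, whose law is within $\W_p$-distance $r_k$ of $\mu$. By \eqref{eq:diag}, \eqref{eq:iso} and \eqref{eq:tail}, the class of $X^\mu$ is within distance $4r_k$ of $\mu$ for every $k$. So this class is $\mu$.

\emph{Step 3: The modulus.}
Let $\W_p(\mu,\nu)\le\delta$. Total variation is convex, and it is subadditive over products. Integrating against an optimal coupling of $\mu$ and $\nu$ gives
\[
\TV(\alpha^\mu_{1:j},\alpha^\nu_{1:j})\le(L_1+\dots+L_j)\,\delta\le2L_j\delta.
\]
Thus $\ell^\mu$ and $\ell^\nu$ first differ at index $j$ with probability at most $8L_j\delta$. If their first $j\ge1$ terms agree, then $X^{\mu,j}(u_1,\cdot)=X^{\nu,j}(u_1,\cdot)$, and \eqref{eq:tail} gives
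\[
\|X^\mu(u_1,\cdot)-X^\nu(u_1,\cdot)\|_p\le6r_j.
\]
In any case the $p$-th power of this norm is at most $dN$. Splitting the integral over $u_1$ according to the first index of disagreement proves \eqref{eq:rep}.
\end{proof}

Only the first period is rounded. The later periods are handled by \eqref{eq:edge}, which involves no loss, so rounding errors are not compounded over time.

\section{Upper bounds}

In this section we construct the roundings needed in Proposition~\ref{prop:rep}. For $N\ge3$, a bound on the metric entropy of $K_{N-1}$ suffices. For $N=2$ we use the structure of $\Pc(S)$.

\subsection{Three or more periods}
An $r$-net is a subset such that every point is within distance $r$ of it.

\begin{lemma}\label{lem:gibbs}
A metric space with an $r$-net of $M$ points has a $(4r,\,4r^{-1}\log(M+1))$-rounding.
\end{lemma}

\begin{proof}
Take the net as the set of labels and put $\beta=r^{-1}\log(M+1)$. Let $Q(z)$ be proportional to the weights
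\[
w(z,\ell)=\big(e^{\beta(2r-\dist(z,\ell))}-1\big)_+.
\]
Their sum $W(z)$ is at least $e^{\beta r}-1=M$, and only labels within distance $2r$ are charged. Let $\rho=\dist(z,z')$. We may assume that $\beta\rho\le1$. When $z$ is replaced by $z'$, each $w(z,\ell)+1$ changes by a factor of at most $e^{\beta\rho}\le1+2\beta\rho$. Therefore
\[
\TV(Q(z),Q(z'))\le\frac{\sum_\ell|w(z,\ell)-w(z',\ell)|}{W(z)}\le2\beta\rho\,\frac{W(z)+M}{W(z)}\le4\beta\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:entropy}
For $j\ge1$ and $r\in(0,1]$, the space $K_j$ has a $2r$-net of at most $\tow{j}(Cr^{-d})$ points.
\end{lemma}

\begin{proof}
Let $f:[0,1]\to S$ be a $1/d$-H\"older surjection. Every measure on $S$ is the image of Lebesgue measure under $f\circ g$ for some nondecreasing $g:[0,1]\to[0,1]$. The measures given by $g$ and $g'$ are at $\W_p$-distance at most $C\|g-g'\|_{L^p}^{1/d}$. The class of such $g$ has a $\tau$-net in $L^p$ of at most $e^{C/\tau}$ elements \cite[Theorem 2.7.5]{VW}. Hence $\Pc(S)$ and $K_1$ have $r$-nets of at most $\exp(Cr^{-d})$ points.

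Put $\eta_j=2^{-j-1}r$, $s_1=r$ and $s_{j+1}=s_j+2\eta_j$, so that $s_j\le2r$. Let $M_j$ be the minimal size of an $s_j$-net of $K_j$. Project a measure on $K_j$ to such a net and round the weights to multiples of $1/B$, where $B=\lceil M_j\,d(j+1)\,\eta_j^{-p}\rceil$. The rounding moves mass at most $M_j/B$, so the total $\W_p$-error is at most $s_j+\eta_j$. There are at most $(B+1)^{M_j}$ outcomes. Taking the product with an $\eta_j$-net of $S$, we obtain
\[
\log M_{j+1}\le C_1M_j\big(\log M_j+j+\log(1/r)\big),\qquad C_1=C_1(d,p).
\]
Let $a_j=\tow{j}(C_2r^{-d})$. If $C_2$ is large, then $M_1\le\sqrt{a_1}$, and for all $j\ge1$,
\[
j+\log(1/r)\le\log a_j,\qquad 2C_1\sqrt{a_j}\,\log a_j\le a_j/2.
\]
Thus $M_j\le\sqrt{a_j}$ implies $M_{j+1}\le\sqrt{a_{j+1}}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemmas~\ref{lem:gibbs} and \ref{lem:entropy} with $r=2^{-k}$. Since $N\ge3$, \eqref{eq:tower} shows that $K_{N-1}$ has $(r_k,L_k)$-roundings with
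\[
r_k=8\cdot2^{-k},\qquad L_k=\tow{N-2}(C2^{kd}).
\]
The representation of Proposition~\ref{prop:rep} then satisfies $\omega(\delta)^p\le(6r_k)^p+CNL_k\delta$ for all $k$. Given $\eps\in(0,1]$, take the least $k$ with $(6r_k)^p\le\eps^p/2$. Then $2^k\le C/\eps$, and $\omega(\delta)\le\eps$ as soon as $1/\delta\ge2CN\eps^{-p}L_k$. By \eqref{eq:tower}, the right-hand side is at most $\tow{N-2}(C'\eps^{-d})$ with $C'=C'(d,p)$.
\end{proof}

\begin{remark}
The same argument applies to smaller classes. Suppose that a closed set $K\subseteq K_{N-1}$ has $r$-nets of size $\exp(O(r^{-a}))$ and that $p<a+1$. Then Lemma~\ref{lem:gibbs} and \eqref{eq:rep} give a representation of $\Pc(K)$ with $\omega(\delta)=O(\delta^{1/(a+1)})$.

For example, let $p=1$, fix $N$, and consider Markov processes whose kernels $S\to(\Pc(S),\W_1)$ are $1$-Lipschitz. Such a kernel is determined up to $O(r)$ by approximate values at $O(r^{-d})$ points, each of which has $\exp(O(r^{-d}))$ possibilities. Changing all kernels by $r$ changes $\ip_1$ by $O(r)$, as one sees by coupling optimally one step at a time. So $a=2d$ is admissible, and this class has a H\"older representation for every $N$.
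\end{remark}

\subsection{Two periods}

\begin{lemma}\label{lem:twoperiod}
Let $\kappa>p$ and $\kappa\ge1+d/q$. For every $k\ge1$, the space $(\Pc(S),\W_p)$ has a $(C2^{-k},C2^{k\kappa})$-rounding, where $C$ may also depend on $\kappa$.
\end{lemma}

\begin{proof}
For $a\in\Gamma_j=S\cap2^{-j}\Z^d$ let $\psi_{j,a}(x)=\prod_{i=1}^d(1-2^j|x_i-a_i|)_+$, and put
\[
\Delta_j(\mu,\nu)=\sum_{a\in\Gamma_j}\Big|\int\psi_{j,a}\,d(\mu-\nu)\Big|.
\]

\emph{Step 1: A multiscale bound.} We claim that
\begin{equation}\label{eq:multi}
\W_p^p(\mu,\nu)\le C2^{-kp}+C\sum_{j=0}^k2^{-jp}\Delta_j(\mu,\nu).
\end{equation}
Draw $x\sim\mu$, and then $x_k\in\Gamma_k$ with weights $\psi_{k,\cdot}(x)$. For $j=k-1,\dots,0$, draw $x_j\in\Gamma_j$ with weights $\psi_{j,\cdot}(x_{j+1})$. Multilinear interpolation on $\Gamma_{j+1}$ reproduces $\psi_{j,a}$, so $\P(x_j=a)=\int\psi_{j,a}\,d\mu$. Also $|x-x_j|_\infty\le2^{1-j}$.

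Do the same for $\nu$. The coarser points are drawn by the same kernels in both cases, so the two laws of $(x_0,\dots,x_j)$ are at total variation distance $\Delta_j/2$. Couple the two sequences by Lemma~\ref{lem:clocks}, and then draw $x$ and its counterpart from their conditional laws. The sequences first differ at level $j$ with probability at most $2\Delta_j$, and in that case the two points are within distance $C2^{-j}$. If they never differ, the points are within distance $C2^{-k}$. This proves \eqref{eq:multi}.

\emph{Step 2: Lipschitz features.}
Let $\varphi_{j,a}(x)=\min\{1,(2-2^j|x-a|_\infty)_+\}$, which equals $1$ on the support of $\psi_{j,a}$. Consider the functions
\[
\varphi_{j,a}\quad\text{and}\quad\varphi_{j,a}(1+\psi_{j,a})^{1/p},\qquad a\in\Gamma_j.
\]
There are $n_j\le C2^{jd}$ of them. They are bounded by $2$ and $C2^j$-Lipschitz, and at most $C$ of them are nonzero at any point. Let $F_j(\mu)\in\R^{n_j}$ list their $L^p(\mu)$-norms, so that $|F_j(\mu)|_p\le C$. Minkowski's inequality, applied under an optimal coupling, gives
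\begin{equation}\label{eq:lip}
|F_j(\mu)-F_j(\nu)|_p\le C2^j\,\W_p(\mu,\nu).
\end{equation}
Each $\int\psi_{j,a}\,d\mu$ is the difference of the $p$-th powers of two entries of $F_j(\mu)$. H\"older's inequality therefore gives
\begin{equation}\label{eq:colip}
\Delta_j(\mu,\nu)\le C|F_j(\mu)-F_j(\nu)|_p.
\end{equation}

\emph{Step 3: Rounding the features.}
Given $n$ and $\eta>0$, put $\sigma=\eta n^{-1/p}$. Write a real number as $\sigma(i+t)$ with $i\in\Z$ and $t\in[0,1)$. Assign to it the label $i$ with probability $\cos^2(\pi t/2)$, and the label $i+1$ otherwise. The square root of this distribution is a $\pi/(2\sigma)$-Lipschitz function of the number, with values in $\ell_2(\Z)$.

Round the coordinates of $v\in\R^n$ independently in this way, and call the resulting law $Q(v)$. The squared Hellinger distance is subadditive over products, so
\[
\TV(Q(v),Q(v'))\le\big|\sqrt{Q(v)}-\sqrt{Q(v')}\big|_2\le\frac{\pi}{2\sigma}|v-v'|_2\le\frac{\pi n^{1/q}}{2\eta}|v-v'|_p.
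\]
If $Q(v)$ and $Q(v')$ charge a common label, then $|v-v'|_p\le2\eta$.

Now fix $s\in(p,\kappa)$. Round the vectors $F_0(\mu),\dots,F_k(\mu)$ independently, using $\eta=2^{-(k-j)s}$ for $F_j$. Only finitely many labels occur. If $\mu$ and $\nu$ share a label, then \eqref{eq:multi}, \eqref{eq:colip} and $s>p$ give $\W_p(\mu,\nu)\le C2^{-k}$. By \eqref{eq:lip} and $s<\kappa$, the Lipschitz constant of this rounding is at most
\[
C\sum_{j=0}^k2^{j(1+d/q)}2^{(k-j)s}\le C2^{k\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
Put $\kappa=1/\gamma$. The hypotheses on $\gamma$ say precisely that $\kappa>p$ and $\kappa\ge1+d/q$. Round $(x,\mu)\in K_1$ by applying Lemma~\ref{lem:twoperiod} independently to $\delta_x$ and to $\mu$. Then \eqref{eq:rep} gives
\[
\omega(\delta)^p\le C\big(2^{-kp}+\delta\,2^{k(\kappa-p)}\big)\qquad\text{for all }k\ge1.
\]
For $\delta\le1$, choose $k$ so that $2^{-k\kappa}$ is comparable to $\delta$. For $\delta>1$ the claim is trivial.
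\end{proof}

\section{Lower bounds}

The lower bounds use processes which vanish before time $N$, so that all their complexity lies in the filtration. Put $T_0=S$ and $T_{j+1}=\Pc(T_j)$. Let $D_p$ be the metric on $T_j$ obtained from $|\cdot|_p$ by iterating $\W_p$. It is bounded by $d^{1/p}$, and $D_1\le d\,D_p$. By \eqref{eq:iso}, the processes with $X_1=\dots=X_{N-1}=0$ form a copy of $T_N$ in $\FP^N$. On this copy, $\AW_p=D_p$ and $\AW_1=D_1$.

\subsection{Quotients of cubes and tori}
Let $m$ be a prime and $G=\Z_m^n$. For $x\in G$ put
\[
|x|=\frac1n\sum_{i=1}^n\|x_i/m\|_{\R/\Z},
\]
where $\|\cdot\|_{\R/\Z}$ is the distance to the nearest integer. We index the characters of $G$ by integer vectors $k$ with $k_i\in(-m/2,m/2]$. Inside expectations, $x$ and $y$ are independent and uniform on $G$, and $\xi$ is an independent step of one of two kinds:
\begin{itemize}
\item a \emph{sparse step}, where $m=2$ and $\xi$ is a uniformly chosen unit vector;
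\item a \emph{dense step}, where $\xi$ is uniform on $\{-1,0,1\}^n$.
\end{itemize}

\begin{lemma}[cf.\ \cite{KN}]\label{lem:KN}
There are absolute constants $\alpha,n_0,C_0>0$ such that, for $n\ge n_0$ and $m\le2\sqrt n$, the group $G$ has a subgroup $H$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item With probability at least $1/2$, one has $\min_{h\in H}|x-y-h|\ge1/9$.
\item Every character $k\ne0$ that is trivial on $H$ satisfies $\sum_i|k_i|>\alpha n$.
\item For either kind of step and every $H$-invariant map $f$ from $G$ to an $L^1$-space,
\[
\E\|f(x)-f(y)\|\le C_0\,\E\|f(x)-f(x+\xi)\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in(0,1)$, the number of $k\in\Z^n$ with $\sum|k_i|\le\alpha n$ is at most $\tau^{-\alpha n}(\frac{1+\tau}{1-\tau})^n$. Choose first $\tau$ and then $\alpha$ so small that this is at most $e^{n/20}$. Let $t$ be the least integer with $m^t>e^{n/20}$. A fixed nonzero character is trivial on $t$ independent uniform elements of $G$ with probability $m^{-t}$. So some choice of $t$ elements generates a subgroup $H$ satisfying (ii), and $\#H\le me^{n/20}$.

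The variables $\|x_i/m\|_{\R/\Z}$ take values in $[0,1/2]$ and have mean at least $2/9$. By Hoeffding's inequality, $\P(|x|<1/9)\le e^{-8n/81}$. A union bound over $H$ gives (i) for large $n$.

For (iii), let $f$ first be real-valued, and put $\Phi(k)=\E\cos(2\pi k\cdot\xi/m)$. Parseval's identity gives
\[
\E|f(x)-f(y)|^2=2\sum_{k\ne0}|\hat f(k)|^2,\qquad\E|f(x)-f(x+\xi)|^2=2\sum_{k\neq0}(1-\Phi(k))|\hat f(k)|^2.
\]
Only characters as in (ii) contribute. For the sparse step, $1-\Phi(k)\ge2\alpha$. For the dense step, $\sum k_i^2\ge\alpha n\ge\alpha m^2/4$, so with an absolute constant $c_0>0$,
\[
|\Phi(k)|=\prod_i\frac{|1+2\cos(2\pi k_i/m)|}3\le\exp\Big(-c_0\sum_i\frac{k_i^2}{m^2}\Big)\le e^{-c_0\alpha/4}.
\]
This proves the inequality for squared differences of real functions. Apply it to the functions $1_{\{f>s\}}$ and integrate over $s\in\R$ to obtain (iii) for real $f$. Integrating once more gives (iii) for $L^1$-valued $f$.
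\end{proof}

Suppose now that $(\nu_x)_{x\in G}$ is a family in $T_{N-1}$ such that, for all $x,y\in G$ and all values of the step $\xi$,
\begin{equation}\label{eq:family}
D_1(\nu_x,\nu_y)\ge r\,|x-y|,\qquad D_p(\nu_x,\nu_{x+\xi})\le\delta.
\end{equation}
Consider the process which learns at time $1$ a uniformly chosen element of the coset $x+H$, that is,
\begin{equation}\label{eq:coset}
\X^x=\frac1{\#H}\sum_{h\in H}\delta_{\nu_{x+h}}\in T_N.
\end{equation}
The map $x\mapsto\X^x$ is $H$-invariant, and
\begin{equation}\label{eq:cosetdist}
\AW_1(\X^x,\X^y)\ge r\min_{h\in H}|x-y-h|,\qquad\AW_p(\X^x,\X^y)\le\max_{h\in H}D_p(\nu_{x+h},\nu_{y+h}).
\end{equation}

\begin{lemma}\label{lem:obstruction}
If \eqref{eq:family} holds, then every simultaneous representation of the processes $\X^x$ satisfies $\omega(\delta)\ge r/(18C_0d)$.
\end{lemma}

\begin{proof}
Let $f(x)$ be the value at time $N$ of the representative of $\X^x$, regarded as an element of $L^1(\Omega;\ell_1^d)$. All earlier values vanish almost surely. By \eqref{eq:diag} with exponent $1$, we have $\|f(x)-f(y)\|\ge\AW_1(\X^x,\X^y)$. So \eqref{eq:cosetdist} and Lemma~\ref{lem:KN}(i) give $\E\|f(x)-f(y)\|\ge r/18$. On the other hand, $\|f(x)-f(x+\xi)\|\le d\,\omega(\delta)$. Now apply Lemma~\ref{lem:KN}(iii).
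\end{proof}

\subsection{Three or more periods}
To make $n$ large we need many separated points in $T_{N-2}$. The separation must not deteriorate as $N$ grows.

\begin{lemma}\label{lem:packing}
Let $r^{-d}\ge2^{20}$ and $j\ge0$. Then $T_j$ contains at least $4\tow{j}(2^{-10}r^{-d})$ points at mutual $D_1$-distance at least $r/2$.
\end{lemma}

\begin{proof}
Suppose that $T_j$ contains $M_j$ points at mutual distance at least $s$. Put $\eta=2^{-j-2}$ and $a=2/\eta$, and assume that $M_j\ge a$. Form $b=\lfloor M_j/a\rfloor\ge\eta M_j/4$ disjoint groups of $a$ points. A word in $\{1,\dots,a\}^b$ selects one point from each group, and we associate with it the uniform measure on the selected points. If two words agree in fewer than $\eta b$ positions, their measures are at distance at least $(1-\eta)s$.

By Hoeffding's inequality, the fraction of words which agree with a given word in at least $\eta b$ positions is at most $e^{-\eta^2b/2}$. A greedy choice therefore yields
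\[
M_{j+1}\ge\exp(\gamma_jM_j),\qquad\gamma_j=8^{-j-3},
\]
points of $T_{j+1}$ at mutual distance at least $(1-\eta)s$.

Start from a grid of $M_0\ge r^{-d}$ points in $S$ with spacing $r$. The separation stays above $r/2$, because $\sum_j2^{-j-2}=1/2$. Put $a_j=\tow{j}(2^{-10}r^{-d})$. By \eqref{eq:tower}, $a_j\ge8^j2^{10}=2/\gamma_j$. We have $\gamma_0M_0\ge2a_0$. If $\gamma_jM_j\ge2a_j$, then the assumption $M_j\ge a$ holds, and
\[
\gamma_{j+1}M_{j+1}\ge\gamma_{j+1}a_{j+1}^2\ge2a_{j+1}.
\]
Thus $M_j\ge2a_j/\gamma_j\ge4a_j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For small $r$, let $m=2$ and $n=\lceil\tow{N-2}(2^{-10}r^{-d})\rceil$. By Lemma~\ref{lem:packing} there are $2n$ points $a_{i,0},a_{i,1}\in T_{N-2}$ at mutual $D_1$-distance at least $r/2$. Put
\[
\nu_x=\frac1n\sum_{i=1}^n\delta_{a_{i,x_i}}\in T_{N-1}.
\]
If $x$ and $y$ differ in $b$ coordinates, then $|x-y|=b/(2n)$, and
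\begin{equation}\label{eq:cube}
D_1(\nu_x,\nu_y)\ge r\,|x-y|,\qquad D_p(\nu_x,\nu_y)\le(db/n)^{1/p}.
\end{equation}
So \eqref{eq:family} holds for the sparse step with $\delta=(d/n)^{1/p}$. Take $r=18C_0d\,\eps$. Lemma~\ref{lem:obstruction} gives $\omega(\delta)\ge\eps$. For $\eps\le c$, \eqref{eq:tower} gives $\delta\le1/\tow{N-2}(c\,\eps^{-d})$.
\end{proof}

\begin{remark}\label{rem:markov}
The proof uses finitely many processes, and each $\ip_t$ takes only finitely many values across all of them. For $t<N$, label these values by distinct points of $[0,\tau]^d$, and replace $X_t=0$ by the label of $\ip_t$. The resulting processes are equivalent to finite-state Markov chains with their natural filtrations, and they converge to the original ones as $\tau\to0$. For small $\tau$ the proof goes through with slightly different constants. Hence Theorem~\ref{thm:main}(b) holds for representations of such chains alone. The same applies to Theorem~\ref{thm:embed}.
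\end{remark}

\subsection{Two periods}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
We prove the lower bounds with exponents $q/(q+d)$ and $1/p$ separately.

\emph{Step 1: The exponent $q/(q+d)$.}
Let $r=1/M$ for a large integer $M$. Divide $S$ into $n=M^d$ cubes of side $r$, with centres $b_i$. If $p\le2$, take $m=2$ and the sparse step. If $p>2$, take a prime $m\in[\sqrt n,2\sqrt n]$ and the dense step. Let $\nu_x\in T_1$ be the uniform measure on the $2n$ points
\[
b_i+r\Big(-\frac14+\frac1{16}\cos\frac{2\pi x_i}m\Big)e_1,\qquad b_i+r\Big(\frac14+\frac1{16}\sin\frac{2\pi x_i}m\Big)e_1.
\]
As $x$ varies, corresponding points stay within distance $r/8$ of each other, while all other pairs are at distance at least $3r/8$. So matching corresponding points is optimal. A chord of the unit circle with angle $2\pi s$ has length between $4\|s\|_{\R/\Z}$ and $2\pi\|s\|_{\R/\Z}$. It follows that
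\[
D_1(\nu_x,\nu_y)\ge\frac r8|x-y|,\qquad D_p(\nu_x,\nu_{x+\xi})\le r\Big(\frac1n\sum_i\|\xi_i/m\|_{\R/\Z}^p\Big)^{1/p}\le rn^{-1/q}.
\]
Lemma~\ref{lem:obstruction} gives $\omega(r^{1+d/q})\ge cr$. Since $\omega$ is nondecreasing, $\omega(\delta)\ge c\,\delta^{q/(q+d)}$ for $\delta\le1$.

\emph{Step 2: The exponent $1/p$.}
We use the familiar example of a rotating pair of points. It suffices to treat $d=1$. Put $v(s)=\frac12(\cos s,\sin s)$, and let $\X^s$ have the path $(\frac12,\frac12)+\sigma v(s)$, where $\sigma$ is a fair sign revealed at time $1$. Then $\AW_p(\X^s,\X^{s'})\le|s-s'|$, and $\X^\pi=\X^0$ in $\FP^2$.

The representative of $\X^s$ has the path $(\frac12,\frac12)+\sigma_sv(s)$ for some random sign $\sigma_s$, and $\sigma_\pi=-\sigma_0$. Let $n\ge2$ and $s_i=i\pi/n$. For some $i<n$, the signs $\sigma_{s_i}$ and $\sigma_{s_{i+1}}$ differ with probability at least $1/n$. On this event the two paths are at distance at least $1/2$. Hence $\omega(\pi/n)\ge\frac12n^{-1/p}$.
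\end{proof}

\begin{remark}
A bounded state space is necessary for any modulus to exist. Multiplying the processes of Step~1 by $1/r$ gives $\omega(n^{-1/q})\ge c$ for arbitrarily large $n$. So for $N\ge2$, no simultaneous representation of all $\R^d$-valued processes with finite $p$-th moment is uniformly continuous.
\end{remark}

\section{Embeddings and finite families}

We first extend the lower bound to general targets. For $f:\Z_2^n\to E$, let $P_tf(x)=\E f(x+\zeta)$, where the coordinates of $\zeta$ are independent and equal $1$ with probability $(1-e^{-t})/2$. We need the following result of Mendel and Naor \cite[Theorem 5.1]{MN}. They state it for $K$-convex spaces, which by Pisier's theorem \cite{Pi} are the spaces of nontrivial type.

If $E$ has nontrivial type, there are $A>0$ and $B,C_1\ge1$, depending only on $E$, such that
\begin{equation}\label{eq:MN}
\|P_tf\|_{L^2(E)}\le C_1e^{-Alt^B}\|f\|_{L^2(E)}
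\end{equation}
for all $n,l\in\N$, all $t\in(0,1]$, and all $f$ whose Fourier coefficients of degree less than $l$ vanish.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Constants may now depend on $E$. Take the processes $\X^x$ from the proof of Theorem~\ref{thm:main}(b), this time with $r=9d\eps$, and put $f(x)=F(\X^x)$. We claim that
\begin{equation}\label{eq:claim}
\E\|f(x)-f(y)\|\le C\,\omega_F(Cn^{-c}).
\end{equation}
If $E$ is an $L^1$-space, this follows from Lemma~\ref{lem:KN}(iii), \eqref{eq:cosetdist} and \eqref{eq:cube}.

Let $E$ have nontrivial type. By Lemma~\ref{lem:KN}(ii), the function $f_0=f-\E f$ has no Fourier coefficients of degree at most $\alpha n$. Choose $t=C_2n^{-1/B}$ with $C_2\ge1$ so large that \eqref{eq:MN} gives $\|P_tf_0\|_{L^2(E)}\le\frac12\|f_0\|_{L^2(E)}$. For small $\eps$ we have $t\le1$. Then
\[
\E\|f(x)-f(y)\|\le2\|f_0\|_{L^2(E)}\le4\|f-P_tf\|_{L^2(E)}\le4\big(\E\|f(x)-f(x+\zeta)\|^2\big)^{1/2}.
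\]
Put $b=\lceil tn\rceil\le2tn$. If $\zeta$ has $J$ nonzero coordinates, we can pass from $x$ to $x+\zeta$ in $\lceil J/b\rceil$ moves, each of which changes at most $b$ coordinates. By \eqref{eq:cosetdist} and \eqref{eq:cube}, each move changes $f$ by at most $\omega_F((2dt)^{1/p})$. Since $J$ is binomial with mean at most $b/2$, we have $\E\lceil J/b\rceil^2\le4$. This proves \eqref{eq:claim}.

By Lemma~\ref{lem:KN}(i) and \eqref{eq:cosetdist}, at least half of all pairs $(x,y)$ satisfy
\[
\AW_p(\X^x,\X^y)\ge\frac1d\AW_1(\X^x,\X^y)\ge\frac r{9d}=\eps.
\]
One of these pairs has $\|f(x)-f(y)\|\le2C\omega_F(Cn^{-c})$. Finally, \eqref{eq:tower} bounds $Cn^{-c}$ by $1/\tow{N-2}(c'\eps^{-d})$ for small $\eps$, with $c'>0$ independent of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
For uniformly bounded processes, the $L^p$- and $L^2$-distances are H\"older equivalent. So Theorem~\ref{thm:two}(a) and \eqref{eq:diag} give a bi-H\"older embedding of $\FP^2$ into $L^2$. The space $\FP^1$ is isometric to a subset of $\FP^2$. For $N\ge3$, a bi-H\"older embedding and Theorem~\ref{thm:embed} would give $\eps^a\le C\exp(-c\,\eps^{-d})$ for some $a,c,C>0$ and all small $\eps$, which is false.
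\end{proof}

We close with the corresponding question for finitely many processes. Here the loss is governed by their number and not by the horizon.

\begin{proposition}
There is an absolute constant $C$ such that any $M\ge2$ processes $\X^1,\dots,\X^M\in\FP^N$ have a simultaneous representation with
\[
\|\overline X{}^i-\overline X{}^j\|_1\le C\log M\cdot\AW_1(\X^i,\X^j)\qquad\text{for all }i,j.
\]
The order $\log M$ is optimal already for $N=2$ and $d=1$.
\end{proposition}

\begin{proof}
By \cite{FRT}, together with the removal of Steiner points \cite{Gu}, there is a random tree on the $M$ points with the following property. If each edge is given its $\AW_1$-length, the expected tree distance between any two points is at most $C\log M$ times their $\AW_1$-distance.

For each of the finitely many trees, apply Lemma~\ref{lem:transfer} along the edges, starting from a root. This gives representatives whose $L^1$-distances are at most the tree distances. Now select the tree by an additional independent variable which is revealed at time $1$. The law of $\ip_1$ of each resulting process is a mixture of identical laws, so its class is unchanged. Averaging over the tree gives the upper bound.

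For optimality, take $p=d=1$ in Step~1 of the proof of Theorem~\ref{thm:two}(b). That step provides at most $2^n$ processes such that every representation has $\omega(r/n)\ge cr$. Some distance is therefore stretched by a factor of at least $cn$.
\end{proof}

\end{document}
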